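\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sub}[1]{\langle#1\rangle}
\newcommand{\MISL}{\mathsf{MISL}}
\newcommand{\FML}{\mu^{\omega}\mathsf{ML}}
\newcommand{\mo}{\mu^{\omega}}
\newcommand{\no}{\nu^{\omega}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\inn}{\mathsf{inner}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Look}{\mathsf{Look}}
\newcommand{\room}{\mathsf{room}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Below}{\mathsf{Below}}

\begin{document}
\begin{frontmatter}

\title{Monotone iterated substitutions: the border of decidability}
\author{Claude}
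\date{Autonomous unpublished manuscript}

\begin{abstract}
The modal logic of iterated substitutions is highly undecidable, whereas the modal $\mu$-calculus, which iterates only monotone formulas, is decidable. We show that monotonicity does not explain the difference. We study the fragment in which a positive formula is iterated finitely often from $\bot$ or $\top$, that is, the $\mu$-calculus with its fixed points cut off at stage $\omega$. Its satisfiability problem is \textsc{ExpTime}-complete with one iteration variable and $\Sigma^1_1$-complete with two. The fragment is undecidable even over infinite words. These results refute the conjecture of Ko{\l}odziejski and Klin that the countdown $\mu$-calculus is decidable. The construction for words also shows that the asymptotic monadic second-order logic of Blumensath, Carton and Colcombet is undecidable, and that so is its weak fragment.
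\end{abstract}

\begin{keyword}
Iterated substitutions \sep modal $\mu$-calculus \sep finite approximation \sep asymptotic logic \sep satisfiability problem
\end{keyword}
\end{frontmatter}

\section{Monotone substitutions as a test case}\label{sec:intro}

Many processes recompute a property round by round. The modal iterative substitution logic $\MISL$, studied by Tu, Ghosh, Liu and Li \cite{TGLL}, describes them with formulas $\sub{(p:=\psi)^*}\varphi$, which say that $\varphi$ holds after $p$ has been reset to $\psi$ some finite number of times. Those authors prove that satisfiability for $\MISL$ is $\Sigma^1_1$-complete. They also observe that $\MISL$ contains the modal $\mu$-calculus, provided that fixed points are approximated in finitely many steps.

This leaves open where the undecidability comes from. The known proofs for logics of iteration \cite{TGLL,MM,DGK} use the stages of an iteration in a non-monotone way, which the $\mu$-calculus forbids. One may therefore hope that the monotone part of $\MISL$ is decidable. Two examples show what this part can say.

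\vspace{2mm}

{\bf Scenario 1: winning by a deadline}\; Two players alternately move a token along the arrows of a board, and a player who cannot move loses. The formula
\[
\sub{p:=\bot;(p:=\Box\Diamond p)^*}p
\]
says that the second player can announce a number of rounds and then win within that number. This is the backward induction of \cite{TGLL}. On an infinite board it is stronger than having a strategy that eventually wins, since the opening move may lead to games of unbounded length.

\vspace{2mm}

{\bf Scenario 2: a bound announced before a challenge}\; A supplier announces a delivery time $m$. A client then names a duration $n$, and the supplier must produce an offer that is delivered within $m$ steps and stays in service for more than $n$ steps. Both tests are stages of monotone iterations, so the statement needs two iteration variables, one in the scope of the other.

\vspace{2mm}

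The border of decidability runs between these two scenarios. Single upper bounds are linearly ordered by strength, so only finitely many of them matter at a time. A pair of bounds describes an interval, and arbitrarily many intervals can be incomparable. A chain of overlapping intervals can then serve as a sequence of addresses. Monotone formulas compare numbers only approximately, but this does no harm when the intervals are long enough.

\vspace{2mm}

{\bf Related work}\; Three lines of research are close to this article.

\vspace{1.5mm}

\noindent{\em Bounded fixed points}\; The countdown $\mu$-calculus of Ko{\l}odziejski and Klin \cite{KK} extends the $\mu$-calculus by operators for ordinal approximations of fixed points. They decide satisfiability when only least fixed points are cut off, and conjecture that it is decidable in general. Bounded semantics for the $\mu$-calculus is also studied by Hella, Kuusisto and R\"onnholm \cite{HKR}. For alternating-time temporal logic, the finitely bounded semantics is decidable \cite{GKR}. Formulas with one iteration variable are the analogue of the flat fixed-point formulas of \cite{SV}.

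\vspace{1.5mm}

\noindent{\em Asymptotic logics}\; Blumensath, Carton and Colcombet \cite{BCC} introduce asymptotic monadic second-order logic $\mathsf{AMSO}$, in which quantified numbers are compared monotonically with the weights of the positions of an infinite word. They leave its satisfiability problem open, also for the weak fragment. Blumensath, Colcombet and Parys \cite{BCP} decide it for a restricted class of sentences with number prefix $\exists\forall\exists$.

\vspace{1.5mm}

\noindent{\em The unbounding quantifier}\; The idea of recovering exact information from asymptotic comparisons is due to Boja\'nczyk, Parys and Toru\'nczyk \cite{BPT}, who use it to prove that $\mathsf{MSO{+}U}$ is undecidable on infinite words. Their proof quantifies over infinite sets in order to produce new sequences of numbers. We have no such quantifiers, and instead force the model to supply numbers of widely different sizes.

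\vspace{2mm}

The article is organized as follows.
\begin{itemize}
\item Section \ref{sec:logic} defines the monotone fragment $\FML$ of $\MISL$.
\item Section \ref{sec:two} shows that its satisfiability problem is $\Sigma^1_1$-complete with two variables (Theorem \ref{thm:two}).
\item Section \ref{sec:one} shows that it is \textsc{ExpTime}-complete with one variable (Theorem \ref{thm:one}).
\item Section \ref{sec:words} proves undecidability over infinite words (Theorems \ref{thm:words} and \ref{thm:threshold}).
\item Section \ref{sec:others} draws the consequences for the countdown $\mu$-calculus, for $\mathsf{AMSO}$ and for the ordinary $\mu$-calculus. Section \ref{sec:conclusion} concludes.
\end{itemize}

\section{A logic for monotone iteration}\label{sec:logic}

\begin{definition}[The logic $\FML$]
Formulas are built from propositional letters $r$ and iteration variables $p$ by
\[
\varphi::=\top\mid\bot\mid r\mid\neg r\mid p\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\mo p.\varphi\mid\no p.\varphi .
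\]
They are evaluated in Kripke models $(W,R,V)$. Reading $\psi$ as a monotone map on the possible values of $p$, the truth sets of $\mo p.\psi$ and $\no p.\psi$ are
\[
\textstyle\bigcup_{n\in\NN}\psi^n(\emptyset)\qquad\text{and}\qquad\bigcap_{n\in\NN}\psi^n(W).
\]
We write $\FML_k$ for the closed formulas with at most $k$ iteration variables, each of which may be bound many times.
\end{definition}

In the notation of $\MISL$, the two operators are $\sub{p:=\bot;(p:=\psi)^*}p$ and $[p:=\top;(p:=\psi)^*]p$. They are dual, so closed formulas have negations. We abbreviate $\Diamond(\alpha\land\varphi)$ by $\Diamond_\alpha\varphi$ and $\Box(\alpha\to\varphi)$ by $\Box_\alpha\varphi$. Reachability is expressed exactly. With $p$ not free in $\alpha$ or $\varphi$, put
\[
\Box^*\varphi:=\no p.(\varphi\land\Box p),\qquad \sub{\alpha}\varphi:=\Diamond\,\mo p.(\varphi\lor(\alpha\land\Diamond p)).
\]
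The first formula says that $\varphi$ holds at all reachable states. The second says that some non-empty path leads to $\varphi$, with $\alpha$ true at all states strictly between its ends.

We shall often give each state exactly one label from a finite set, coded by propositional letters. Two of the labels, $A$ and $B$, are reserved for writing numbers in unary. Put
\[
\mathsf{short}(p):=(A\land\Box_Ap)\lor(B\land\Box_Bp),\qquad
\mathsf{long}(q):=(A\land\Diamond_Aq)\lor(B\land\Diamond_Bq).
\]

\begin{lemma}\label{lem:count}
Let $\theta$ be false at all $A$-states and $B$-states, whatever the values of its variables, and let $y$ be an $A$-state.
\begin{enumerate}
\item Stage $m$ of $\mo p.(\mathsf{short}(p)\lor\theta)$ contains $y$ iff every path of $A$-states starting at $y$ has at most $m$ states.
\item Stage $n$ of $\no q.(\mathsf{long}(q)\lor\theta)$ contains $y$ iff some path of $A$-states starting at $y$ has more than $n$ states.
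\end{enumerate}
The same holds for $B$.
\end{lemma}

\begin{proof}
By induction on the stage, as $\theta$ plays no role at these states.
\end{proof}

A {\em tile set} is a finite set $T$ with relations $H,U\subseteq T^2$. A {\em tiling} is a map $\tau:\NN^2\to T$ with $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(i,j),\tau(i,j+1))\in U$. The existence of a tiling is $\Pi^0_1$-complete \cite{Berger}. The existence of a tiling in which a given tile $\tau^*$ occurs infinitely often among the $\tau(i,0)$ is $\Sigma^1_1$-complete \cite{Harel}. We call such a tiling {\em recurrent}.

\section{Satisfiability with two variables: $\Sigma^1_1$-complete}\label{sec:two}

\begin{theorem}\label{thm:two}
The satisfiability problems for $\FML_2$ and for $\FML$ are $\Sigma^1_1$-complete.
\end{theorem}

The upper bound is inherited from $\MISL$ \cite{TGLL}. For the lower bound, we write a tiling as a sequence in which every position consults one earlier position. We then use intervals as addresses of positions.

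\subsection{Tilings as sequences with a pointer}

Fix $T$ and $\tau^*$. A {\em letter} is a triple $s=(\rho,\tau,\sigma)$ with a role $\rho\in\{\inn,\last,\#\}$, a tile $\tau$ and a copy $\sigma\in T$. It is {\em final} if $\rho=\last$ and $\tau=\tau^*$. We define two relations on letters.
\begin{itemize}
\item $\Next(s,s')$ holds in three cases: $\rho=\inn$, $\rho'\ne\#$ and $(\sigma,\tau')\in H$; or $\rho=\last$ and $\rho'=\#$; or $\rho=\#$ and $\rho'=\inn$.
\item $\Look(s,s')$ holds in two cases: $\rho\neq\#$, $\rho'=\inn$, $\sigma'=\tau$ and $(\tau,\tau')\in U$; or $\rho=\#$ and $\rho'\ne\inn$.
\end{itemize}
Let $s_0,s_1,\dots$ be a sequence with $\rho_0=\last$ and $\Next(s_t,s_{t+1})$ for all $t$. Its {\em pointer} is given by $\pi(0)=-1$, by $\pi(t+1)=\pi(t)$ if $\rho_t=\last$, and by $\pi(t+1)=\pi(t)+1$ otherwise. Then $\pi(2)=0$. Since the pointer never rests twice in a row,
\begin{equation}\label{eq:lag}
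\pi(t)+2\le t\le 2\pi(t)+3\qquad\text{for all }t\ge2.
\end{equation}
The sequence is a {\em run} if $\Look(s_{\pi(t)},s_t)$ for all $t\ge 2$ and infinitely many of its letters are final.

\begin{lemma}\label{lem:run}
There is a run iff there is a recurrent tiling.
\end{lemma}

\begin{proof}
We claim that the roles in a run form consecutive segments $\inn^k\,\last\,\#$ for $k=0,1,\dots$, and that the first letter of segment $k+1$ points to the first letter of segment $k$. Indeed, while the pointer passes the first $k+1$ letters of segment $k$, the relation $\Look$ forces the role $\inn$. When the pointer reaches $\#$, the two relations force $\last$ and then $\#$. After that the pointer moves on to the start of segment $k+1$.

For $0\le j\le k$, let $\tau(j,k-j)$ be the tile of letter $j$ of segment $k$. Letter $j$ of segment $k+1$ carries this tile as its copy. So $\Look$ is the vertical constraint between $\tau(j,k-j)$ and $\tau(j,k+1-j)$, and $\Next$ is the horizontal constraint between $\tau(j,k-j)$ and $\tau(j+1,k-j)$. The letters with role $\last$ carry the tiles $\tau(k,0)$. Thus a run gives a recurrent tiling. Conversely, writing a recurrent tiling in this way gives a run.
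\end{proof}

\subsection{Intervals as addresses}

Every state has one of five sorts: $N$ (node), $C$ (choice state), $A$, $B$ or $D$. A node also carries a letter, two phases $\alpha,\beta\in\mathbb{Z}_4$ and a bit $\init$. The phases will record $t$ and $\pi(t)$ modulo $4$. A {\em child} of a node $x$ is a node reached from $x$ through one choice state, and $\blacksquare\varphi:=\Box_C\Box_N\varphi$ says that all children satisfy $\varphi$.

Let $\lo(x)\in\NN\cup\{\infty\}$ be the supremum of the numbers of states on paths of $A$-states that start at a successor of $x$, with value $0$ if there are none. Define $\hi(x)$ in the same way with $B$. These two numbers are the address to which $x$ points.

For a letter $s$ and $a\in\mathbb{Z}_4$, let $\mathsf{look}_s$ say that the current letter $s'$ satisfies $\Look(s,s')$, and put
\begin{align*}
\chi&:=\big(\neg\init\land(\beta\ne a\lor\Box_Bp\lor\Diamond_Aq)\big)\lor\big(\mathsf{look}_s\land\blacksquare(\Box_Ap\land\Diamond_Bq)\big),\\
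\xi&:=\mathsf{long}(q)\lor(C\land\Diamond_Nq)\lor(N\land\chi\land\blacksquare q),\\
\Theta_{s,a}&:=\mo p.\big(\mathsf{short}(p)\lor(N\land\blacksquare\Box_C\,\no q.\xi)\big).
\end{align*}
Call a node $z$ {\em $(a,m,n)$-caught} if it satisfies $\init$, or if $\beta(z)=a$, $\hi(z)>m$ and $\lo(z)\le n$. Call $z$ {\em $(s,a,m,n)$-correct} if, in case it is $(a,m,n)$-caught, it satisfies $\mathsf{look}_s$ and all its children have $\lo\le m$ and $\hi>n$. Correctness is preserved when $m$ increases or $n$ decreases.

\begin{lemma}\label{lem:theta}
$\Theta_{s,a}$ holds at a node $x$ iff there is a number $m$, called a {\em bound} for $x$, with the following property. For every child $y$ of $x$, every choice state $c$ that is a successor of $y$, and every $n$, there is a node $z$ that is a successor of $c$ and satisfies:
\begin{equation}\label{eq:star}
\text{for all $j<n$, every node $j$ generations below $z$ is $(s,a,m,n-1-j)$-correct.}
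\end{equation}
\end{lemma}

\begin{proof}
Let $p$ denote stage $m$ of the outer iteration and $q$ stage $n$ of the inner one. By Lemma \ref{lem:count}, the formulas $\Box_Ap$, $\Box_Bp$, $\Diamond_Aq$ and $\Diamond_Bq$ say $\lo\le m$, $\hi\le m$, $\lo>n$ and $\hi>n$. So $\chi$ expresses $(s,a,m,n)$-correctness. By induction on $n$, a node $z$ is in stage $n$ of the inner iteration iff (\ref{eq:star}) holds. A choice state is in stage $n+1$ iff some node among its successors is in stage $n$. Finally, $x$ is in stage $m+1$ of the outer iteration iff $m$ is a bound for $x$.
\end{proof}

Let $\varphi_T$ be the conjunction of the following formulas.
\begin{enumerate}
\item The current state is a node with role $\last$, $\alpha=0$ and $\beta=-1$, and $\blacksquare\blacksquare\init$ holds.
\item Every reachable node has a child. If it has letter $s$ and phases $\alpha,\beta$, then each child has a letter $s'$ with $\Next(s,s')$ and phases $\alpha+1$ and $\beta'$. Here $\beta'=\beta$ if the role of $s$ is $\last$, and $\beta'=\beta+1$ otherwise.
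\item Every reachable node satisfies $\mo p.(\mathsf{final}\lor\blacksquare p)$, where $\mathsf{final}$ says that the letter is final.
\item Every reachable node with letter $s$ and $\alpha=a$ satisfies $\Theta_{s,a}$.
\end{enumerate}
In each conjunct $\Box^*$ is applied only to a closed formula, so $\varphi_T\in\FML_2$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemma \ref{lem:run}, it suffices to show that $\varphi_T$ is satisfiable iff there is a run.

\vspace{1.5mm}

(1). Let $s_0,s_1,\dots$ be a run. As nodes take all finite sequences $0=u_0<u_1<\dots<u_t$. A node of depth $t$ has letter $s_t$, phases $t$ and $\pi(t)$ modulo $4$, and satisfies $\init$ iff $t=2$. It has one choice state, whose successors are the extensions of the sequence by one number. If $t\geq 2$ and $j=\pi(t)$, we attach a chain of $A$-states and a chain of $B$-states so that
\[
\lo=u_{j-1},\qquad\hi=u_{j+2},
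\]
where $u_{-1}=0$. These numbers exist by (\ref{eq:lag}). The first three conjuncts hold at the root, since letters depend only on depth.

For the fourth, let $x=(u_0,\dots,u_i)$ and $a=i \bmod 4$. We show that $m=u_i$ is a bound for $x$. Given a child of $x$ and a number $n$, extend that child to a node $z$ with $u_{i+2}>n$. Let $z'$ be $z$ or a descendant of $z$, of depth $t$, and suppose that $z'$ is $(a,m,n')$-caught for some $n'\le n$. Put $j=\pi(t)$.

If $z'$ satisfies $\init$, then $t=2$ and $i=j=0$. Otherwise $u_{j+2}>u_i$ and $u_{j-1}\le n<u_{i+2}$. Hence $i-1\le j\le i+2$, and $j\equiv i\pmod 4$ gives $j=i$. In both cases $\Look(s_i,s_t)$ holds. The children of $z'$ have pointer $i$ or $i+1$, so they have $\lo\le u_i=m$ and $\hi\ge u_{i+2}>n'$. This proves (\ref{eq:star}).

\vspace{1.5mm}

(2). Let $\varphi_T$ hold at $x_0$, and let $x_1$ be a child of $x_0$. We choose nodes $x_2,x_3,\dots$, each a child of the previous one, and bounds $m_0\le m_1\le\cdots$ for $x_0,x_1,\dots$. Write $s_i$ for the letter of $x_i$ and $a_i=i \bmod 4$.

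Suppose that $x_i$ and $x_{i+1}$ have been chosen, together with $m_i$ and $m_{i+1}$. Apply Lemma \ref{lem:theta} to $x_i$, with $y=x_{i+1}$ and $n=m_{i+1}+i+2$, and let $x_{i+2}$ be the node $z$ obtained. However the path is continued, (\ref{eq:star}) guarantees that
\begin{equation}\label{eq:correct}
x_t\text{ is }(s_i,a_i,m_i,m_{i+1})\text{-correct whenever }i+2\le t\le 2i+3.
\end{equation}
The letters $s_t$ obey $\Next$, so they have a pointer $\pi$, and $\beta(x_t)\equiv\pi(t)\pmod 4$. By (\ref{eq:lag}), statement (\ref{eq:correct}) applies to $i=\pi(t)$ for all $t\ge2$.

We prove by induction on $t\ge2$ that $x_t$ is $(a_i,m_i,m_{i+1})$-caught for $i=\pi(t)$. The node $x_2$ satisfies $\init$. If the claim holds for $t$, then (\ref{eq:correct}) gives $\lo(x_{t+1})\le m_i$ and $\hi(x_{t+1})>m_{i+1}$. For $i'=\pi(t+1)\in\{i,i+1\}$ it follows that $\lo(x_{t+1})\le m_{i'+1}$ and $\hi(x_{t+1})>m_{i'}$, which is the claim for $t+1$.

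Now (\ref{eq:correct}) yields $\Look(s_{\pi(t)},s_t)$ for all $t\geq2$. The third conjunct gives infinitely many final letters. So $s_0,s_1,\dots$ is a run.
\end{proof}

\section{Satisfiability with one variable: a decision procedure}\label{sec:one}

The fragment $\FML_1$ contains the formula of Scenario 1, and its iterations can be nested to any depth. It lacks the finite model property. For example,
\begin{equation}\label{eq:iota}
\iota:=\no p.\Diamond_Dp\;\land\;\Box_D\,\mo p.\Box_Dp
\end{equation}
demands arbitrarily long paths of $D$-states, with a bound on their length after each first step.

\begin{theorem}\label{thm:one}
The satisfiability problem for $\FML_1$ is \textsc{ExpTime}-complete.
\end{theorem}

The lower bound holds already for modal logic with $\Box^*$ \cite{FL}. For the upper bound we first pass to a normal form in which every stage takes exactly one modal step.

\subsection{A normal form}

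A {\em system} consists of a finite set $P$ of propositional letters and a finite set $Q$ of variables. Each $q\in Q$ comes with a new letter $\hat q$, a modality $O_q\in\{\Diamond,\Box\}$ and a Boolean formula $\delta_q$. The formula $\delta_q$ may contain all old and new letters, and the variables of $Q$ occur in it only positively.

A {\em type} $\gamma$ is a set of letters. We put $\gamma^\circ=\{q:\hat q\in\gamma\}$. For $S\subseteq Q$, let $\Delta(\gamma,S)$ be the set of $q$ such that $\delta_q$ is true under $\gamma$ and $S$. In a model, let $\gamma(x)$ be the type of $x$. Define $S_0(x)=\emptyset$, and let $q\in S_{n+1}(x)$ iff $q\in\Delta(\gamma(y),S_n(y))$ for some successor $y$ (if $O_q=\Diamond$) or for every successor $y$ (if $O_q=\Box$). These sets increase with $n$. The model is {\em faithful} if $\gamma(x)^\circ=\bigcup_nS_n(x)$ for all $x$.

\begin{lemma}\label{lem:normal}
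From $\varphi\in\FML_1$ one can compute in polynomial time a system and a Boolean formula $\varphi^\flat$ such that $\varphi$ is satisfiable iff $\varphi^\flat$ is true somewhere in a faithful model.
\end{lemma}

\begin{proof}
With one variable, every subformula that begins with $\mo$ or $\no$ is closed. Using negation on closed formulas, we may eliminate $\no$. We define $\theta^\flat$ for closed subformulas $\theta$ by induction. It fixes letters and commutes with Boolean connectives. For a closed modal formula $O\theta$, introduce $q$ with $O_q=O$ and $\delta_q=\theta^\flat$, and translate it by $\hat q$.

Consider $\mo p.\psi$, and treat the maximal closed subformulas of $\psi$ as atoms, replaced by their translations. Occurrences of $p$ outside all modalities can be replaced by $\bot$. This does not change the stages: by induction, these occurrences are false at a state until the state enters the iteration, and it then stays there by monotonicity.

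Introduce a variable $q$ with $O_q=O$ for every modal subformula $O\theta$ of $\psi$. To obtain $\delta_q$ from $\theta$, first replace by $\psi$ each occurrence of $p$ that lies outside the modalities of $\theta$. Then replace the maximal modal subformulas by their variables. Let $h$ and $e$ be the modal depths of $\psi$ and $O\theta$. Induction on $n$, and then on $e$, gives
\[
\{x:q\in S_n(x)\}\;\subseteq\;(O\theta)(\psi^n(\emptyset))\;\subseteq\;\{x:q\in S_{nh+e}(x)\}.
\]
Positive Boolean operations commute with increasing unions. So in a faithful model, $\mo p.\psi$ is equivalent to $\psi$ with its maximal modal subformulas replaced by their letters $\hat q$. This is its translation.

Each $\delta_q$ contains only new letters introduced for earlier subformulas. Hence every model has a faithful expansion, and in it $\varphi$ is equivalent to $\varphi^\flat$.
\end{proof}

\subsection{A game of promises and bans}

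Fix a system. A {\em mark} is a set $S\subseteq Q$ tagged as a {\em promise} or a {\em ban}. Informally, a mark has a counter $c$ that drops by one in each step. A promise asserts $S\subseteq S_c(x)$ and a ban asserts $S_c(x)\subseteq S$. The game forgets the counters and remembers only the order in which the marks were created, in the manner of a latest appearance record \cite{GTW}.

A {\em position} consists of a type $\gamma$ and a list of marks, oldest first. Their sets increase weakly along the list and are contained in $\gamma^\circ$. No promise is empty, and no two marks with the same tag have the same set. So a list has at most $2|Q|+1$ marks. A round between {\em Builder} and {\em Spoiler} has four steps.
\begin{enumerate}
\item If the first mark is a ban, Spoiler may erase it.
\item A promise and then a ban, both with set $\gamma^\circ$, are appended. Let $Z_1,\dots,Z_k$ be the sets now on the list.
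\item Builder offers a set $Y$ of at most $k|Q|$ tuples $(\gamma',Z'_1,\dots,Z'_k)$ with $Z'_1\subseteq\dots\subseteq Z'_k\subseteq\gamma'^\circ$. Say that $q$ {\em passes at $j$} if $q\in\Delta(\gamma',Z'_j)$ for some member of $Y$ (if $O_q=\Diamond$) or for every member of $Y$ (if $O_q=\Box$). The offer must meet three conditions.
\begin{enumerate}
\item If mark $j$ is a promise, every $q\in Z_j$ passes at $j$.
\item If mark $j$ is a ban, no $q\notin Z_j$ passes at $j$.
\item If $O_q=\Diamond$ and $q\notin\gamma^\circ$, then $q\notin\Delta(\gamma',\gamma'^\circ)$ for every member of $Y$.
\end{enumerate}
\item Spoiler picks a member of $Y$, which gives the new type and the new sets of the marks. Empty promises are erased. Among promises with the same set only the oldest is kept, and among bans with the same set only the newest.
\end{enumerate}
A player who cannot move loses. A round is {\em stalled} if it begins with a promise in first place and this promise is not erased in the round. Builder wins an infinite play iff infinitely many rounds are not stalled.

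This is a B\"uchi game on an arena of exponential size, say with $K$ vertices. Such games are positionally determined and can be solved in time polynomial in $K$ \cite{GTW}. So Theorem \ref{thm:one} follows from Lemma \ref{lem:normal} and the next lemma.

\begin{lemma}
A type $\gamma$ occurs in a faithful model iff Builder wins from $\gamma$ with the empty list.
\end{lemma}

\begin{proof}
(1). Suppose that Builder wins. Under a positional winning strategy, at most $K$ consecutive rounds are stalled. We build a tree of plays that follow this strategy, with the rounds numbered by depth.

Each ban receives a {\em deadline} when it is created. This may be any number larger than the current round and than all earlier deadlines. Spoiler erases a ban in step 1 exactly when it is first and its deadline has been reached. A state of the tree is a play up to the start of a round, and it carries the current type. It has one successor for each member of Builder's offer and each admissible deadline of the new ban. We show that this model is faithful.

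\vspace{1.5mm}

(1.1). We prove two statements by simultaneous induction on $n$, for all states $x$:
\begin{itemize}
\item[(i)] $S_n(x)\subseteq\gamma(x)^\circ$.
\item[(ii)] If $x$ has depth $t$ and its list has a ban $Z$ with deadline at least $t+n$, then $S_n(x)\subseteq Z$.
\end{itemize}
Both are trivial for $n=0$. Consider (ii) for $n+1$. The ban survives step 1. At each successor $y$, its new set $Z'$ belongs to a ban with the same or a later deadline. So $S_n(y)\subseteq Z'$, and condition (b) gives $S_{n+1}(x)\subseteq Z$.

For (i), let $q\notin\gamma(x)^\circ$. If $O_q=\Diamond$, condition (c) and (i) for $n$ give $q\notin S_{n+1}(x)$. If $O_q=\Box$, condition (b) for the new ban gives a member of the offer with $q\notin\Delta(\gamma',Z'_k)$. Let $y$ be a corresponding successor in which the new ban has deadline at least $t+n+1$. By (ii), $S_n(y)\subseteq Z'_k$, and again $q\notin S_{n+1}(x)$.

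\vspace{1.5mm}

(1.2). Let $Z$ be a promise on the list at $x$ after step 2. Suppose that on every branch through $x$, this promise and all older marks are erased within $n\geq1$ rounds, unless the branch ends first. We claim that $Z\subseteq S_n(x)$. At a successor $y$, the new set $Z'$ is either empty or the set of the same or an older promise. In the second case the hypothesis holds at $y$ for $n-1$. By induction, $Z'\subseteq S_{n-1}(y)$ in both cases, and condition (a) proves the claim.

Now take the promise $\gamma(x)^\circ$ created at $x$. The deadlines of all older bans are already fixed at $x$. Once they have passed, each of the marks concerned is erased within $K+1$ rounds of coming first. So a suitable $n$ exists, and $\gamma(x)^\circ\subseteq S_n(x)$. Together with (i), this proves faithfulness.

\vspace{1.5mm}

(2). Suppose that $\gamma$ occurs in a faithful model but that Spoiler has a positional winning strategy. Under this strategy a ban cannot stay first for more than $K$ rounds. Otherwise there would be a cycle without stalled rounds, which Builder could repeat forever.

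Builder plays against this strategy by following the model. She keeps a state $x$ of the current type and a counter $c$ for each mark, such that the set of the mark is $S_c(x)$. In step 2 she gives the new promise a counter $m\ge1$ that exceeds all current counters and satisfies $S_m(x)=\gamma(x)^\circ$. She gives the new ban the counter $m+K+2$.

If the counters $c_1<\dots<c_k$ are positive, consider the tuples
\[
(\gamma(y),S_{c_1-1}(y),\dots,S_{c_k-1}(y))
\]
for all successors $y$ of $x$. They satisfy (a) and (b) by the definition of $S_n$, and (c) by faithfulness. Builder offers them, keeping just one witness for each existential requirement. She then moves to a successor that gives Spoiler's choice, and lowers all counters by one.

By induction on the rounds, the counters are positive at the start of every round. For a promise this holds because its set is non-empty. For a ban created with counter $m+K+2$, all older marks are gone after $m$ rounds, and the ban is erased within $K+1$ further rounds. Thus Builder can always move, and no promise lasts forever. She wins the play, a contradiction.
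\end{proof}

\section{Undecidability on linear models}\label{sec:words}

The proof of Theorem \ref{thm:two} uses infinite branching to obtain large numbers. We now do without branching. An {\em infinite word} is a Kripke model on $\NN$ with the successor relation.

\begin{theorem}\label{thm:words}
Satisfiability of $\FML_5$ over infinite words is $\Pi^0_1$-hard, and hence undecidable.
\end{theorem}

We pass through an intermediate language. A {\em weighted word} is an infinite word over a finite alphabet in which every position has two weights $\lo,\hi\in\NN$. A {\em threshold sentence} has the form
\[
\forall n_1\,\exists m_1\,\forall n_2\,\exists m_2\;\Phi .
\]
Here $\Phi$ is evaluated at the first position. It is built by Boolean connectives and the operator $\sub{\alpha}\varphi$ from letters and from tests $w\le k$, where $w\in\{\lo,\hi\}$ and $k$ is one of the four variables. Tests $w\le m_i$ must occur positively, and tests $w\le n_i$ negatively. Thus $\Phi$ stays true when an $m_i$ is increased.

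\begin{theorem}\label{thm:threshold}
Satisfiability of threshold sentences over weighted words is $\Pi^0_1$-hard.
\end{theorem}

The idea is to list trees of increasing sequences in preorder, with the children of each node in {\em decreasing} order. A threshold on the weights then recognizes descendants.

\subsection{The sentence}

Fix a tile set $T$. The alphabet has {\em headers} $h_\kappa$, {\em cells} $c_{\kappa,\tau}$ and an end marker $e$, where $\kappa\in\mathbb{Z}_3$ is the {\em kind} and $\tau\in T$. We write $h$ for the disjunction of the headers and $c_\kappa$ for that of the cells of kind $\kappa$. A pair $(c_{\kappa,\tau},c_{\kappa',\tau'})$ is {\em forbidden} if $\kappa'=\kappa$ and $(\tau,\tau')\notin U$, or if $\kappa'=\kappa+1$ and $(\tau,\tau')\notin H$. We use four abbreviations:
\begin{align*}
\room_k&:=\sub{\neg e}(e\land\hi>k), &
\Cell(\varphi)&:=\sub{\neg h}\varphi,\\
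\Below_k(\varphi)&:=\sub{h\to\hi>k}(h\land\hi>k\land\varphi), &
I&:=\lo\le n_1\land\hi>m_1.
\end{align*}
Let $\Phi_T$ say that (Start) holds at the first position, and that the other three formulas below hold at every later header, for all kinds $\kappa$ and all forbidden pairs $(c,c')$.
\begin{align*}
&\text{(Start)}&&\sub{\top}(h\land\lo\le m_1\land\hi\le m_1\land\room_{n_2})\\
&\text{(Grow)}&&h_\kappa\land\hi\le n_1\land\room_{m_2}\;\to\;\sub{\neg e\land(h\to\hi>n_2)}(h_{\kappa+1}\land\lo\le m_1\land n_2<\hi\le m_2)\\
&\text{(Copy)}&&h_\kappa\land\lo\le n_1\land\hi\le n_2\;\to\;\neg\Below_{m_2}\big(\neg\Cell(c_\kappa\land\lo\le m_1\land\hi>n_2)\big)\\
&\text{(Match)}&&\neg\big(\hi\le n_2\land\Cell(c\land I)\land\Below_{m_2}(\lo\le n_2\land\Cell(c'\land I))\big)
\end{align*}
All tests have the required polarity. Theorem \ref{thm:threshold} follows from the next two lemmas.

\begin{lemma}
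If $T$ has a tiling, then $\forall n_1\exists m_1\forall n_2\exists m_2\,\Phi_T$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\tau$ be a tiling. For $L\ge1$, consider the tree of sequences $0=u_0<\dots<u_t\le L$, and put $u_{-1}=0$. Block $L$ lists these sequences in preorder, taking children in decreasing order of their last entries. A sequence of depth $t$ is written as follows.
\begin{itemize}
\item First comes a header of kind $t\bmod 3$, with $\lo=u_{t-1}$ and $\hi=u_t$.
\item Then come cells $i=0,\dots,t-1$. Cell $i$ has kind $i\bmod 3$, tile $\tau(i,t-1-i)$, $\lo=u_{i-1}$ and $\hi=u_{i+1}$.
\end{itemize}
The block ends with a marker $e$ with $\lo=0$ and $\hi=L$. The word is the concatenation of all blocks. We take $m_1=n_1$ and $m_2=\max\{n_1,n_2\}+1$.

\vspace{1.5mm}

(1). (Start) is witnessed by the root of a large block.

\vspace{1.5mm}

(2). If a header satisfies the premise of (Grow), then $u_t<m_2<L$. Take its child with last entry $m_2$. All headers in between belong to subtrees of children with larger entries, so the conclusion holds.

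\vspace{1.5mm}

(3). The first header after the subtree of a header $x$ is a later sibling of $x$, a later sibling of an ancestor of $x$, or a root. So its weight $\hi$ is at most $\hi(x)$. Hence, if $\hi(x)\le n_2$, any header $y$ reached from $x$ by $\Below_{m_2}$ is a proper descendant of $x$. Moreover, all entries of $y$ beyond those of $x$ exceed $m_2$. If $x$ has depth $i$, then cell $i$ of $y$ has the kind of $x$, and has $\lo=\lo(x)$ and $\hi=u_{i+1}>n_2$. This proves (Copy).

\vspace{1.5mm}

(4). If in addition $\lo(y)\le n_2$, then $y$ is a child of $x$. Suppose that cell $i$ of $x$ and cell $j$ of $y$ both satisfy $I$. Then $n_1$ lies in both $[u_{i-1},u_{i+1})$ and $[u_{j-1},u_{j+1})$, so $|i-j|\le1$. Equal kinds force $j=i$, and successive kinds force $j=i+1$. Since $\tau$ is a tiling, the pair is not forbidden. This proves (Match).
\end{proof}

\begin{lemma}
If $\forall n_1\exists m_1\forall n_2\exists m_2\,\Phi_T$ is satisfiable, then $T$ has a tiling.
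\end{lemma}

\begin{proof}
Take a weighted word that satisfies the sentence. Since the $m_i$ may be increased, there is a non-decreasing function $f$ with $f(n)\ge n$ such that $\Phi_T$ holds for $m_1=f(n_1)$ and $m_2=f(n_2)$ whenever $n_1\le n_2$. Put $k_j=f^{j+1}(0)$ for $j\ge0$, and $k_j=k_0$ for $j<0$. Fix $d$. We tile the triangle $i+j<d$, which suffices by K\"onig's lemma.

\vspace{1.5mm}

(1). (Start) with $(n_1,n_2)=(0,k_{5d})$ gives a header $x_0$ with both weights at most $k_0$, whose next end marker has $\hi>k_{5d}$. For $t<d$, apply (Grow) at $x_t$ with $(n_1,n_2)=(k_{5t},k_{5t+4})$. This gives a header $x_{t+1}$ of the next kind, before the same end marker, with
\[
\lo(x_{t+1})\le k_{5t+1},\qquad\hi(x_{t+1})\le k_{5t+5}.
\]
All headers after $x_t$, up to and including $x_{t+1}$, have $\hi>k_{5t+4}$.

\vspace{1.5mm}

(2). Let $i<t\le d$. All headers after $x_i$, up to and including $x_t$, have $\hi>k_{5i+4}$. So (Copy) at $x_i$ with $(n_1,n_2)=(k_{5i-4},k_{5i+3})$ gives a cell $z_{i,t}$ between $x_t$ and the next header. It has the kind of $x_i$, and
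\[
\lo(z_{i,t})\le f(k_{5i-4}),\qquad\hi(z_{i,t})>k_{5i+3}.
\]
In particular, for $n_1=k_{5i+2}$ and $m_1=k_{5i+3}$, all cells $z_{i,t}$ and $z_{i+1,t}$ satisfy $I$.

\vspace{1.5mm}

(3). Let $i<t<d$, and apply (Match) at $x_t$ with $(n_1,n_2)=(k_{5i+2},k_{5t+3})$. By (1), $\hi(x_t)\le n_2$, the header $x_{t+1}$ is reached by $\Below_{m_2}$, and $\lo(x_{t+1})\le n_2$. By (2), neither $(z_{i,t},z_{i,t+1})$ nor $(z_{i,t},z_{i+1,t+1})$ is forbidden. So giving $(i,j)$ the tile of $z_{i,i+j+1}$ tiles the triangle.
\end{proof}

\subsection{From thresholds to substitutions}

\begin{proof}[Proof of Theorem \ref{thm:words}]
Code a weighted word by inserting, after each position, $\lo$ letters $A$ and then $\hi$ letters $B$. Let $M:=\neg A\land\neg B$. Conversely, every word that satisfies $M\land\Box^*\sub{\top}M$ determines a weighted word on its $M$-positions. There $\lo$ is the length of the run of $A$'s directly after the position, and $\hi$ is the length of the run of $B$'s directly after that run.

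Given a threshold sentence, replace each $\sub{\alpha}\varphi$ in $\Phi$ by $\sub{M\to\alpha}(M\land\varphi)$. Translate the tests using variables $p_1,p_2,q_1,q_2$:
\[
\begin{array}{ll}
\lo\le m_i\ \mapsto\ \Box_Ap_i,\qquad&\hi\le m_i\ \mapsto\ \neg\sub{A}(B\land\neg p_i),\\[1mm]
\lo>n_i\ \mapsto\ \Diamond_Aq_i,&\hi>n_i\ \mapsto\ \sub{A}(B\land q_i).
\end{array}
\]
By the polarity condition, these variables occur positively once negations are pushed inwards. One further variable serves for all the operators $\sub{\cdot}$. Finally, working from the inside out, translate
\[
\exists m_i\,\Psi\ \mapsto\ \mo p_i.(\mathsf{short}(p_i)\lor(M\land\Psi)),\qquad
\forall n_i\,\Psi\ \mapsto\ \no q_i.(\mathsf{long}(q_i)\lor(M\land\Psi)).
\]
By Lemma \ref{lem:count}, an $M$-position is in stage $k+1$ of either iteration iff $\Psi$ holds there with the quantified number equal to $k$. So the translation is correct at $M$-positions. Adding the conjunct $M\land\Box^*\sub{\top}M$ completes the reduction from Theorem \ref{thm:threshold}.
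\end{proof}

\section{On relations with other logics}\label{sec:others}

The countdown $\mu$-calculus \cite{KK} has operators $\mu^\alpha$ and $\nu^\alpha$ for the ordinal approximations of fixed points. Its scalar formulas with $\alpha=\omega$ throughout are the formulas of $\FML$. Theorems \ref{thm:two} and \ref{thm:words} therefore refute the decidability conjecture.

\begin{corollary}
Satisfiability for the countdown $\mu$-calculus is $\Sigma^1_1$-hard, so its validities are not recursively axiomatizable. It is undecidable over infinite words as well. Both statements hold for the scalar fragment.
\end{corollary}

The logic $\mathsf{AMSO}$ \cite{BCC} extends monadic second-order logic on infinite words that carry one weight $w(x)\in\NN$ at each position. It adds quantifiers over numbers and atoms $w(x)\le k$. Such an atom must occur positively if $k$ is existentially quantified, and negatively if $k$ is universally quantified. The weak fragment quantifies over finite sets only.

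\begin{corollary}
Satisfiability for $\mathsf{AMSO}$ and for weak $\mathsf{AMSO}$ is undecidable. This holds already for sentences that consist of a number prefix $\forall\exists\forall\exists$ followed by a first-order formula.
\end{corollary}

\begin{proof}
Split each position of a weighted word into two consecutive positions with weights $\lo$ and $\hi$, the second carrying a new letter. This format and the operator $\sub{\alpha}\varphi$ are first-order definable, and the translation preserves the polarity of tests. Now apply Theorem \ref{thm:threshold}.
\end{proof}

Every formula of $\FML$ also has a {\em standard reading}, in which $\mo$ and $\no$ denote true fixed points. On finite models the two readings agree. So finite satisfiability for $\FML$ is decidable by the corresponding result for the $\mu$-calculus \cite{SE}, in contrast with $\MISL$, which is undecidable even on finite trees \cite{TGLL}. On arbitrary models, one cannot recognize when finite approximation gives the standard answer.

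\begin{corollary}
It is $\Pi^1_1$-hard to decide whether a formula of $\FML_2$ agrees with its standard reading on all models.
\end{corollary}

\begin{proof}
Take $\varphi_T\land\iota$, with $\iota$ from (\ref{eq:iota}). The standard reading of $\iota$ both asserts and denies the existence of an infinite path of $D$-states, so it is unsatisfiable. Hence the two readings of $\varphi_T\land\iota$ agree iff this formula is unsatisfiable. Attaching chains of $D$-states of all finite lengths to the root of the model built in Section \ref{sec:two} makes $\iota$ true and keeps $\varphi_T$ true. So the readings agree iff there is no recurrent tiling.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

{\bf Summary}\; Restricting iterated substitutions to monotone formulas does not lower the complexity of $\MISL$. Two iteration variables already give $\Sigma^1_1$-completeness, whereas one variable gives a logic that is decidable in exponential time although it lacks the finite model property. The decidability of the $\mu$-calculus thus depends on letting iterations run to their fixed points. Undecidability persists on infinite words, where it also settles the satisfiability problems for $\mathsf{AMSO}$ and its weak fragment.

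\vspace{3mm}

{\bf Further directions}\; The formula $\Theta_{s,a}$ alternates once between $\mo$ and $\no$. We do not know whether alternation-free formulas with several variables are decidable. On infinite words, we have not determined the least number of variables needed for undecidability, or whether three number quantifiers suffice for weak $\mathsf{AMSO}$. Finally, the game of Section \ref{sec:one} may lead to a complete proof system for $\FML_1$, which would be a calculus for backward induction with deadlines.

\end{document}
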